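\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\BMO}{\mathcal{BMO}}
\newcommand{\D}{\mathbf D}
\newcommand{\T}{\mathsf T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sq}{\mathsf q}
\newcommand{\spp}{\mathsf p}
\newcommand{\sr}{\mathsf r}
\newcommand{\E}{\mathbb E}
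\newcommand{\at}{\mathrm{at}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Operator-valued Hardy spaces for $p<1$]{Operator-Valued Hardy Spaces on Spaces of Homogeneous Type: the Range $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a semifinite von Neumann algebra and $\X$ a doubling metric measure space of dimension $n$. Fan, Hong and Wang studied the Hardy spaces $\cH_p(\X,\M)$ for $p\ge1$, assuming that $\X$ has infinite measure and carries a Calder\'on reproducing formula. For the column and row spaces we drop both assumptions and extend the atomic decomposition, the duality theorem, and real and complex interpolation with BMO to the optimal range $p>n/(n+1)$. The main tool is a non-commutative stopping time whose exceptional projection is estimated by a determinant. As applications, we obtain atomic decompositions for all $0<p\le1$ of Mei's Hardy spaces on $\mathbb R^n$ and of the conditioned martingale Hardy spaces. The latter answers a question of Bekjan, Chen, Perrin and Yin.
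\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Coifman and Weiss \cite{CW} defined Hardy spaces on spaces of homogeneous type by means of atoms, and their theory included exponents below one from the start. The description of these spaces by square functions, with no further geometric hypothesis, was completed in \cite{HHLLYY} using the wavelets of Auscher and Hyt\"onen \cite{AH}.

The operator-valued theory began with Mei's memoir \cite{Mei} and was developed in \cite{HY,XXX}. Fan, Hong and Wang \cite{FHW} carried it over to spaces of homogeneous type. Among other results, they proved $\cH_1$--$\BMO$ duality, the atomic decomposition of $\cH_1$, and the interpolation identities between $\BMO$ and $\cH_q$ for $q\ge1$. They assume that the measure is infinite and that a Calder\'on reproducing formula is given. All these works are confined to $p\ge1$, and the atomic decomposition in \cite{Mei,FHW} is deduced from duality.

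For $p<1$ duality is not available, and the classical proofs rest on stopping times. The same obstacle occurs for non-commutative martingales. Bekjan, Chen, Perrin and Yin \cite[Problem 3]{BCPY} asked whether the conditioned Hardy space $\mathsf h_p^c$ has an atomic decomposition when $p<1$. Chen, Randrianantoanina and Xu \cite{CRX} obtained a decomposition into algebraic atoms. This gives a decomposition into ordinary atoms with coefficients in $\ell_1$, rather than in $\ell_p$. Randrianantoanina \cite{R1,R2} proved, for all positive exponents, real interpolation of these spaces up to the BMO endpoint and complex interpolation between finite exponents. To our knowledge, the $\ell_p$ atomic decomposition has remained open. So has complex interpolation between $p<1$ and BMO, which for scalar functions on $\mathbb R^n$ is due to Janson and Jones \cite{JJ}. We settle both questions for operator-valued Hardy spaces.

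\subsection{Organization and our main results}
Let $(\M,\tau)$ be a von Neumann algebra with a normal semifinite faithful trace, and let $\N=L_\infty(\X)\overline\otimes\M$.

In Section \ref{s2}, we define the spaces and recall how wavelets produce a reproducing formula on every $\X$. In Section \ref{s3}, we construct the stopping time on which the paper rests. In Section \ref{s4}, we derive atomic decompositions, first for tent spaces and then for Hardy spaces. Sections \ref{s5} and \ref{s6} treat duality and interpolation. In Section \ref{s7}, we apply the method to martingales and to $\mathbb R^n$.

In the first two theorems, $(\X,d,\mu)$ is any doubling metric measure space of dimension $n$. The Hardy spaces are defined by the Lusin area function of any Calder\'on family of order $(\epsilon_1,\epsilon_2)$ (Definition \ref{cal}), and
\[
\epsilon:=\min\{\epsilon_1,\epsilon_2\},\qquad p_0:=\frac n{n+\epsilon}.
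\]
Such a family exists for every $\epsilon<1$ (Proposition \ref{exist}), so every exponent above $n/(n+1)$ is covered.

\begin{theorem}\label{A}
Let $p_0<p\le1$. Then, with equivalent quasi-norms,
\begin{enumerate}
\item $\cH_p^c(\X,\M)=\cH_p^{c,\at}(\X,\M)$;
\item the space of bounded right $\M$-module maps from $\cH_p^c(\X,\M)$ to $L_p(\M)$ is the Campanato space $\Lambda^c_{1/p-1}(\X,\M)$.
\end{enumerate}
The corresponding statements hold for the row spaces.
\end{theorem}

\begin{theorem}\label{B}
Let $p_0<q<p<\infty$ and $\dagger\in\{c,r\}$. Then, with equivalent quasi-norms,
\[
[\BMO^\dagger(\X,\M),\cH_q^\dagger(\X,\M)]_{\frac qp}
=[\BMO^\dagger(\X,\M),\cH_q^\dagger(\X,\M)]_{\frac qp,\,p}
=\cH_p^\dagger(\X,\M).
\]
\end{theorem}

\begin{theorem}\label{C}
For every $0<p\le1$, the martingale space $\mathsf h_p^c(\M)$ and Mei's space $\cH_p^c(\mathbb R^n,\M)$ have atomic decompositions with coefficients in $\ell_p$.
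\end{theorem}

The precise forms of Theorem \ref{C} are Theorems \ref{mart} and \ref{eucl}.

\begin{remark}
(1) The threshold $n/(n+1)$ cannot be lowered. On $\mathbb R^n$, take $\D_t=ct^2\Delta e^{t^2\Delta}$. The area function of a scalar atom with a nonzero first moment is at least $c'|x|^{-n-1}$ for large $|x|$, so it is not in $L_p$ when $p\le n/(n+1)$.

(2) The mixture space $\cH_p^c+\cH_p^r$ inherits an atomic decomposition from Theorem \ref{A}. We do not prove interpolation for the mixture spaces when $q<1$.
\end{remark}

\subsection{Notation}
We write $A\ls B$ if $A\le CB$, where $C$ depends only on the exponents and on the structural constants of $\X$ and of the Calder\'on family, and never on $\M$. We write $A\sim B$ if $A\ls B\ls A$. A ball $B$ has centre $x_B$ and radius $r_B$. We put $B_m:=2^mB$ and $V_r(x):=\mu(B(x,r))$. The trace of $\N$, and that of any auxiliary algebra, is denoted by $\Tr$. We omit $(\X,\M)$ from the names of spaces. Row statements follow from column statements by taking adjoints, so we prove only the latter.

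\section{Preliminaries}\label{s2}

\subsection{Spaces of homogeneous type}
Throughout, $(\X,d)$ is a metric space and $\mu$ is a Borel measure such that $0<\mu(B)<\infty$ and $\mu(\lambda B)\le C\lambda^n\mu(B)$ for all balls $B$ and all $\lambda\ge1$. We allow $\mu(\X)<\infty$ and points of positive mass. As in \cite{FHW}, we present the metric case. A quasi-metric has a power comparable to a metric \cite{MS}. Passing to that metric multiplies $n,\epsilon_1,\epsilon_2$ by a common factor and changes the aperture of the cones, whose value plays no role below.

We fix dyadic cubes \cite{HK}. These form nested Borel partitions $\mathcal Q_k$, $k\in\mathbb Z$, of $\X$ with
\[
B(z_Q,c_0\delta^k)\subset Q\subset B(z_Q,C_0\delta^k),\qquad Q\in\mathcal Q_k,
\]
where $0<\delta<1$. Cubes of different generations are regarded as distinct. We write $Q\preceq R$ if $Q$ is $R$ or a descendant of $R$.

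Let $\sigma_B$ be the orthogonal projection of $L_2(\X)$ onto the functions that vanish outside $B$ and have integral zero. As $m\to\infty$, $\sigma_{B_m}$ increases to the projection onto a space $L_2^\circ(\X)$. This space is $L_2(\X)$ if $\mu(\X)=\infty$, and is the orthogonal complement of the constants otherwise.

\subsection{Non-commutative $L_p$ spaces}
We refer to \cite{FaK,PX2} for background. For a separable Hilbert space $H$, the space $L_p(\M;H^c)$ consists of the columns $x=(x_i)$, indexed by an orthonormal basis of $H$, for which $|x|=(\sum x_i^*x_i)^{1/2}$ lies in $L_p(\M)$. We write $\|x\|_p$ for the $L_p$ quasi-norm of $|x|$, and use the same notation for columns over $\N$. A bounded operator $T$ between Hilbert spaces acts on columns from the left. It commutes with the right action of $\M$, and
\begin{equation}\label{left}
|Tx|^2\le\|T\|^2|x|^2 .
\end{equation}
A column is \emph{regular} if it is bounded and $x=xe$ for a projection $e$ of finite trace. If $p\le2$ and $y\in L_2(\N;H^c)$ vanishes outside $E\subset\X$, the operator concavity of $s^{p/2}$ gives
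\begin{equation}\label{jensen}
\|y\|_p\le\mu(E)^{\frac1p-\frac12}\Big\|\Big(\int_\X|y|^2d\mu\Big)^{1/2}\Big\|_p .
\end{equation}

Let $(\mathcal X_0,\mathcal X_1)$ be a compatible couple of quasi-Banach spaces. An \emph{admissible function} is a finite sum $\Xi(z)=\sum\xi_i(z)x_i$, where $x_i\in\mathcal X_0\cap\mathcal X_1$ and the $\xi_i$ are bounded and continuous on $0\le\Re z\le1$ and analytic inside. Put
\[
\|\Xi\|:=\max_{l=0,1}\sup_{\Re z=l}\|\Xi(z)\|_{\mathcal X_l},\qquad \|x\|_{[\theta]}:=\inf\{\|\Xi\|:\Xi(\theta)=x\}.
\]
The complex interpolation space $[\mathcal X_0,\mathcal X_1]_\theta$ is the completion of $\mathcal X_0\cap\mathcal X_1$ for $\|\cdot\|_{[\theta]}$. The real interpolation space is denoted by $[\mathcal X_0,\mathcal X_1]_{\theta,p}$.

We use three known results.
\begin{enumerate}
\item[(F1)] If $0<r<u\le\infty$, $0<\theta<1$ and $1/s=(1-\theta)/r+\theta/u$, then $[L_r,L_u]_\theta=[L_r,L_u]_{\theta,s}=L_s$ over any semifinite algebra \cite[\S4]{PX2}.
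\item[(F2)] For increasing conditional expectations $\mathsf E_k$ and $1<r<\infty$, the map $(y_k)\mapsto(\mathsf E_ky_k)$ is bounded for the column $L_r$ norm \cite{PX1}.
\item[(F3)] For $1<r<\infty$ and $0\le w\in L_r(\N)$ there is $W\ge0$ with $\|W\|_r\ls\|w\|_r$ such that $V_t(x)^{-1}\int_{B(x,t)}w\,d\mu\le W(x)$ for all $t>0$ \cite[Theorem 4.1]{HLW}.
\end{enumerate}

\subsection{Non-commutative $H_p$ and $BMO$ spaces}

\begin{definition}\label{cal}
A \emph{Calder\'on family of order $(\epsilon_1,\epsilon_2)$}, where $\epsilon_1,\epsilon_2>0$, consists of operators $\D_tf(y)=\int\D_t(y,x)f(x)\,d\mu(x)$, $t>0$, with jointly measurable kernels, such that $\int_0^\infty\|\D_tf\|_2^2\,dt/t=\|f\|_2^2$ for $f\in L_2^\circ(\X)$ and, with $\rho:=t+d(x,y)$,
\begin{enumerate}
\item[$(\mathbf H_1)$] $|\D_t(y,x)|\le C(t/\rho)^{\epsilon_2}V_\rho(x)^{-1}$;
\item[$(\mathbf H_2)$] $|\D_t(y,x)-\D_t(y,x')|\le C(d(x,x')/\rho)^{\epsilon_1}(t/\rho)^{\epsilon_2}V_\rho(x)^{-1}$ if $d(x,x')\le\rho/2$;
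\item[$(\mathbf H_3)$] $\int\D_t(y,x)\,d\mu(x)=0$.
\end{enumerate}
\end{definition}

Every family allowed in \cite{FHW} is a Calder\'on family. The next observation is a direct consequence of \cite{AH,HT}; compare \cite{HHLLYY}.

\begin{proposition}\label{exist}
For all $\epsilon_1\in(0,1)$ and $\epsilon_2>0$, there is a self-adjoint Calder\'on family of order $(\epsilon_1,\epsilon_2)$ on $\X$.
\end{proposition}

\begin{proof}
By \cite{HT}, there are $b\in(0,1)$, $\gamma>0$ and an orthonormal basis $\{\psi^k_\alpha\}$ of $L_2^\circ(\X)$ with the following properties. Each $\psi_\alpha^k$ has integral zero. For fixed $k$, the functions are attached to $b^{k+1}$-separated points $y^k_\alpha$, and
\[
|\psi^k_\alpha(x)|+\Big(\frac{b^k}{d(x,x')}\Big)^{\epsilon_1}|\psi^k_\alpha(x)-\psi^k_\alpha(x')|
\le\frac{Ce^{-\gamma d(x,y^k_\alpha)/b^k}}{V_{b^k}(y^k_\alpha)^{1/2}},\qquad 0<d(x,x')\le b^k .
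\]
For $b^{k+1}<t\le b^k$, let $\D_t$ be $|\log b|^{-1/2}$ times the projection onto the span of the $\psi^k_\alpha$. The norm identity and $(\mathbf H_3)$ are clear. Summing over $\alpha$ and using doubling gives $|\D_t(y,x)|\ls V_t(x)^{-1}e^{-\gamma'd(x,y)/t}$. For $d(x,x')\le b^k$, the difference in $(\mathbf H_2)$ has the same bound times $(d(x,x')/t)^{\epsilon_1}$. The exponential absorbs any power of $\rho/t$. This proves $(\mathbf H_1)$, and $(\mathbf H_2)$ for $d(x,x')\le b^k$. For larger $d(x,x')$, $(\mathbf H_2)$ follows from the size bound.
\end{proof}

In particular, the reproducing formula assumed in \cite{FHW} always exists when $\mu(\X)=\infty$.

Let $\sH:=L_2(\X\times\mathbb R_+,d\mu\,dt/t)$, and put
\[
\Phi f(y,t):=\D_tf(y),\qquad \Psi:=\Phi^* .
\]
Then $\Psi$ maps $\sH$ into $L_2^\circ(\X)$, and $\Psi\Phi$ is the identity on $L_2^\circ(\X)$. For $F\in L_2(\M;\sH^c)$ set
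\[
\mathcal S(F)(x):=\Big(\iint_{d(x,y)<t}|F(y,t)|^2\frac{d\mu(y)\,dt}{V_t(x)\,t}\Big)^{1/2}.
\]

\begin{definition}
For $p_0<p<\infty$, the space $\cH_p^c$ is the completion of the set of $f\in L_2(\M;L_2^\circ(\X)^c)$ for which $\|f\|_{\cH_p^c}:=\|\mathcal S(\Phi f)\|_{L_p(\N)}$ is finite.

For $\alpha\ge0$, the space $\Lambda_\alpha^c$ consists of the functions $g$, modulo constants, that lie in $L_\infty(\M;L_2(B)^c)$ for every ball $B$ and satisfy
\[
\|g\|_{\Lambda^c_\alpha}:=\sup_B\mu(B)^{-\frac12-\alpha}\|\sigma_Bg\|_\infty<\infty .
\]
We put $\BMO^c:=\Lambda_0^c$.
\end{definition}

For $p\ge1$ and $\mu(\X)=\infty$ these are the spaces of \cite{FHW}; see Remark \ref{same}.

\begin{definition}
Let $0<p\le1$. A \emph{$p$-atom} is a column $a\in L_p(\M;L_2(\X)^c)$ such that $a=\sigma_Ba$ and $\|a\|_p\le\mu(B)^{1/2-1/p}$ for some ball $B$. Let $\cD$ be the space of regular columns $f$ with $f=\sigma_Bf$ for some $B$. For $f\in\cD$ put
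\[
\|f\|_{\at}:=\inf\Big\{\Big(\sum|\lambda_i|^p\Big)^{1/p}: f=\sum\lambda_ia_i\ \text{is a finite sum of $p$-atoms } a_i\in\cD\Big\}.
\]
The space $\cH_p^{c,\at}$ is the completion of $\cD$ for $\|\cdot\|_\at$.
\end{definition}

\subsection{Tent spaces}
We use a dyadic form of the tent spaces of \cite{CMS}. Let $\kappa:=2C_0/\delta$. For $Q\in\mathcal Q_k$ let $W_Q:=Q\times(\kappa\delta^{k+1},\kappa\delta^k]$. These sets partition $\X\times\mathbb R_+$, so $\sH=\bigoplus_Q\sH_Q$, with projections $P_Q$.

Let $\mathbb V$ be the space of families $F=(F_Q)$, where $F_Q$ is a $\tau$-measurable column over $\sH_Q$. We give it the topology of coordinatewise convergence in measure. Put
\[
\iota F:=\sum_Q\mu(Q)^{-1/2}\chi_Q\otimes F_Q,\qquad\text{so that}\qquad |\iota F|^2=\sum_Q|F_Q|^2\frac{\chi_Q}{\mu(Q)} .
\]
The tent spaces $\T_p\subset\mathbb V$ are defined by the finiteness of
\[
\|F\|_{\T_p}:=\|\iota F\|_p\quad(0<p<\infty),\qquad
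\|F\|_{\T_\infty}:=\sup_R\Big\|\frac1{\mu(R)}\sum_{Q\preceq R}|F_Q|^2\Big\|_\infty^{1/2}.
\]
They are complete, and $\T_2=L_2(\M;\sH^c)$. For $p<\infty$, the quasi-norm of $\T_p$ is lower semicontinuous on $\mathbb V$ by Fatou's lemma.

Let $\cF$ consist of finitely many cubes of one generation and all their descendants down to a fixed generation. Let $e\in\M$ be a projection of finite trace. We say that $F$ has \emph{type} $(\cF,e)$ if $F_Q=0$ for $Q\notin\cF$ and each $F_Q=F_Qe$ is bounded. The elements that have some type form a linear space $\T_{00}$.

A \emph{truncation} of $F$ is a family $(\chi_\cF(Q)F_Qe)_Q$. Truncation is contractive on every $\T_p$, $0<p\le\infty$. Take $\cF$ large and $e=\chi_{[1/m,m]}(\sum_{Q\in\cF}|F_Q|^2)$ with $m$ large. This shows that, for $p<\infty$, every $F\in\T_p$ is a limit of truncations lying in $\T_{00}$. The same truncations can be used for finitely many elements and finitely many finite exponents at once.

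\section{A non-commutative stopping time}\label{s3}

In this section, $\cR$ is a von Neumann algebra with a normal faithful finite trace, and $\cR_1\subset\dots\subset\cR_K$ are unital von Neumann subalgebras. We fix $0\le b_k\in\cR_k$ and put $A_k:=b_1+\dots+b_k$ and $A:=A_K$.

\begin{theorem}\label{stop}
For every $\lambda>0$ there are $u_k\in\cR_k$ and decreasing projections $\sq_k\in\cR_k$ such that
\begin{enumerate}
\item[\rm(i)] $u_k\sq_k=\sq_k$;
\item[\rm(ii)] $\sum_ku_k^*b_ku_k\le2\lambda$;
\item[\rm(iii)] $\Tr(1-\sq_K)\le\Tr\log_2^+(2A/\lambda)$.
\end{enumerate}
\end{theorem}

The $\sq_k$ are Cuculescu's projections \cite{Cuc}, which were applied to square functions in \cite{CRX,R2}. Their usual estimate is $\Tr(1-\sq_K)\le\lambda^{-1}\Tr A$. The logarithm in (iii) is what gives access to small exponents. The construction of $u_k$ is a matrix completion in the spirit of \cite{Arv,Par}.

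\begin{proof}
By homogeneity, let $\lambda=1$. Put $\sq_0:=1$ and
\[
\sq_k:=\sq_{k-1}\chi_{[0,1]}(\sq_{k-1}A_k\sq_{k-1}),\qquad \spp_k:=\sq_{k-1}-\sq_k .
\]
Then
\begin{equation}\label{cuc}
\sq_kA_k\sq_k\le\sq_k,\qquad \spp_kA_k\spp_k\ge\spp_k,\qquad \sq_kA_k\spp_k=0 .
\end{equation}

\textbf{Step 1: proof of (i) and (ii).} We construct $u_k$ inductively so that $Z_k:=2-\sum_{l\le k}u_l^*b_lu_l$ satisfies
\[
Z_k\ge0,\qquad \sq_kZ_k\sq_k=\sq_k(2-A_k)\sq_k .
\]
This holds for $k=0$. Suppose that it holds for $k-1$. By \eqref{cuc},
\[
Y:=\sq_kZ_{k-1}\sq_k=\sq_k(2-A_{k-1})\sq_k\ge\sq_k+\sq_kb_k\sq_k .
\]
Let $Y^{-1}$ be the inverse of $Y$ in $\sq_k\cR_k\sq_k$, and put $u_k:=Y^{-1}Z_{k-1}$. Then $u_k\sq_k=\sq_k$, which gives (i) and the formula for $\sq_kZ_k\sq_k$. Since $u_k=\sq_ku_k$,
\[
u_k^*b_ku_k\le u_k^*Yu_k=Z_{k-1}Y^{-1}Z_{k-1}\le Z_{k-1}.
\]
The last inequality holds because $Z_{k-1}^{1/2}Y^{-1}Z_{k-1}^{1/2}$ is a projection. Thus $Z_k\ge0$, and (ii) is the case $k=K$.

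\textbf{Step 2: proof of (iii).} On the invertible elements of a finite algebra, the Fuglede--Kadison determinant $\det x:=\exp\Tr\log|x|$ is multiplicative, and $\det e^x=\exp\Re\Tr x$ \cite{FuK}.

Put $\sr_k:=\sq_k-\sq_K$ and $X_k:=\sr_kA\sr_k$. We show by downward induction that $X_k$ is invertible in $\sr_k\cR\sr_k$ and that its determinant there is at least $1$. For $k=K$ there is nothing to prove. We have $\sr_{k-1}=\spp_k+\sr_k$ and $A\ge A_k$, so \eqref{cuc} gives
\[
X_{k-1}\ge\sr_{k-1}A_k\sr_{k-1}=\spp_kA_k\spp_k+\sr_kA_k\sr_k\ge\spp_k .
\]
Let $w:=\spp_kA\sr_kX_k^{-1}$. Then $w^2=0$ and $\Tr w=0$, so $U:=\sr_{k-1}-w$ is invertible with determinant $1$. Block elimination gives
\[
UX_{k-1}U^*=\Sigma+X_k,\qquad\text{where }\Sigma\in\spp_k\cR\spp_k .
\]
As $U\spp_kU^*=\spp_k$, we get $\Sigma\ge\spp_k$. Hence $X_{k-1}$ is invertible and $\det X_{k-1}=\det\Sigma\cdot\det X_k\ge1$.

For $k=0$ we obtain
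\[
\Tr(1-\sq_K)\le\Tr\big(\sr_0\log_2(2X_0)\big)\le\Tr\log_2^+(2\sr_0A\sr_0)\le\Tr\log_2^+(2A),
\]
since compression does not increase singular numbers.
\end{proof}

Write $u_{j,k}$ and $\sq_{j,k}$ for the operators obtained with $\lambda=4^j$, $j\in\mathbb Z$. Put $e_{j,0}:=0$ and
\[
w_{j,k}:=u_{j+1,k}-u_{j,k},\qquad e_{j,k}:=(1-\sq_{j,k})\vee(1-\sq_{j+1,k}),\qquad \omega_j:=\Tr e_{j,K}.
\]

\begin{corollary}\label{levels}
The projections $e_{j,k}\in\cR_k$ increase with $k$, and $u_{j,k}=1$ for large $j$. Moreover,
\[
w_{j,k}=w_{j,k}e_{j,k},\qquad \sum_kw_{j,k}^*b_kw_{j,k}\le25\cdot4^j .
\]
With $S:=A^{1/2}$, for $0<p<\infty$ and $i\in\mathbb Z\cup\{-\infty\}$,
\begin{equation}\label{mass}
\sum_{j\ge i}2^{jp}\omega_j\le C_p\Tr\big(S^p\chi_{(2^{i-1},\infty)}(S)\big).
\end{equation}
\end{corollary}

\begin{proof}
By (i), $w_{j,k}$ vanishes on $\sq_{j,k}\wedge\sq_{j+1,k}$. The operator bound follows from (ii) and the triangle inequality for the column $(b_k^{1/2}w_{j,k})_k$. By (iii), $\omega_j\le2\Tr\log_2^+(2S^2/4^j)$. Finally, the sum $\sum_{j\ge i}2^{jp}\log_2^+(2s^2/4^j)$ is at most $C_ps^p$, and it vanishes for $s\le2^{i-1}$.
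\end{proof}

We now specialize to tent spaces. Let $F$ have type $(\cF,e)$, and number the generations of $\cF$ by $1,\dots,K$. Let $P_k$ be the sum of the $P_Q$ over the cubes of $\cF$ of generation $k$, and let $\sH_\cF$ be the range of $\sum P_k$. Let $\cR_k$ consist of the $e\M e$-valued functions on $\bigcup\cF$ that are constant on cubes of generation $k$. Take $b_k:=|P_k\iota F|^2$, so that $S=|\iota F|$. For $Q\in\cF$ of generation $k$, put
\[
G^j_Q:=F_Q\,u_{j,k}(Q),\qquad F^j:=G^{j+1}-G^j .
\]
These elements have type $(\cF,e)$. Call a column $y\in L_\infty(\N;\sH_\cF^c)$ \emph{$j$-subordinate} if $P_ky=P_ky\,e_{j,k}$ for all $k$. We have proved that $\iota F^j$ is $j$-subordinate, that $F^j=0$ for large $j$, and that
\begin{equation}\label{dec}
F=G^i+\sum_{j\ge i}F^j,\qquad \|\iota G^i\|_\infty\le2^{i+1},\qquad \|\iota F^j\|_\infty\le5\cdot2^j .
\end{equation}
We call \eqref{dec} the \emph{level decomposition} of $F$. Note that $G^i\to0$ in every $\T_r$ as $i\to-\infty$.

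\section{Atomic characterization of $H_p$}\label{s4}

The following theorem is a precise form of Theorem \ref{A}(1).

\begin{theorem}\label{atomic}
Let $p_0<p\le1$. Then $\cD$ is dense in $\cH_p^c$, and $\|f\|_{\cH_p^c}\sim\|f\|_\at$ for $f\in\cD$. In particular, every $f\in\cH_p^c$ is the sum of a convergent series $\sum\lambda_ia_i$ of $p$-atoms with $\sum|\lambda_i|^p\ls\|f\|_{\cH_p^c}^p$. Moreover, $\Psi$ extends to a bounded map from $\T_p$ to $\cH_p^c$.
\end{theorem}

We begin with tent spaces. A \emph{tent $p$-atom} on a cube $R$ is an element $A\in\T_{00}$ such that $A_Q=0$ unless $Q\preceq R$, and $\|A\|_p\le\mu(R)^{1/2-1/p}$. By \eqref{jensen}, $\|A\|_{\T_p}\le1$.

\begin{proposition}\label{tent}
Let $0<p\le1$. Every $F\in\T_{00}$ is a finite sum $\sum\lambda_iA_i$ of tent $p$-atoms with $\sum|\lambda_i|^p\le C_p\|F\|_{\T_p}^p$. Consequently, $\T_\infty$ is the dual of $\T_1$ for the pairing $\langle G,F\rangle:=\sum_Q\tau(G_Q^*F_Q)$.
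\end{proposition}

\begin{proof}
Use \eqref{dec}. Splitting $G^i$ according to the top cubes of $\cF$ writes it as a finite sum of atoms whose coefficients tend to $0$ as $i\to-\infty$.

Fix $j$. For $R\in\cF$ of generation $k$, let $\pi_R$ be the value of $e_{j,k}-e_{j,k-1}$ on $R$. Define $F^{j,R}_Q:=F^j_Q\pi_R$ for $Q\preceq R$, and $F^{j,R}_Q:=0$ otherwise. Subordination gives $F^j=\sum_RF^{j,R}$. Also,
\[
|F^{j,R}|^2\le\pi_R\Big(\int_R|\iota F^j|^2d\mu\Big)\pi_R\le25\cdot4^j\mu(R)\,\pi_R .
\]
So $F^{j,R}$ is $5\cdot2^j(\mu(R)\tau(\pi_R))^{1/p}$ times a tent atom. Since $\sum_R\mu(R)\tau(\pi_R)=\omega_j$, the first assertion follows from \eqref{mass}.

By H\"older's inequality, $|\langle G,A\rangle|\le\|G\|_{\T_\infty}$ for every tent $1$-atom $A$. Conversely, a functional of norm one on $\T_1$ has norm at most $\mu(R)^{1/2}$ on the $L_1$ column space over $\bigoplus_{Q\preceq R}\sH_Q$. It is represented there by a bounded column of the same norm. These columns are consistent and define an element of $\T_\infty$.
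\end{proof}

\begin{lemma}\label{cone}
For $0<p<\infty$ and $F\in\T_2$, we have $\|\mathcal S(F)\|_p\sim\|F\|_{\T_p}$.
\end{lemma}

\begin{proof}
If $x\in Q$, then $W_Q$ lies in the cone at $x$, and $V_t(x)\sim\mu(Q)$ on $W_Q$. Hence $|\iota F|^2\ls\mathcal S(F)^2$. For $Q\in\mathcal Q_k$, the cone at $x$ meets $W_Q$ only if $x\in B_Q:=B(z_Q,2\kappa\delta^k)$. Hence
\[
\mathcal S(F)^2\ls|JF|^2,\qquad JF:=\sum_Q\mu(Q)^{-1/2}\chi_{B_Q}\otimes F_Q .
\]
By truncation, it remains to prove $\|JF\|_p\ls\|F\|_{\T_p}$ on $\T_{00}$. This is clear for $p=2$.

Let $p\le1$, and let $A$ be a tent atom on $R$. Then $JA$ vanishes outside $2B_R$ and $\int|JA|^2d\mu\ls|A|^2$. So \eqref{jensen} and Proposition \ref{tent} apply.

Let $p>2$ and $0\le w\in L_{(p/2)'}(\N)$, and take $W$ from (F3). Then $\mu(Q)^{-1}\int_{B_Q}w\ls W$ on $Q$. Therefore $\Tr(|JF|^2w)\ls\Tr(|\iota F|^2W)\ls\|F\|_{\T_p}^2\|w\|_{(p/2)'}$.

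The case $1<p<2$ follows by real interpolation between $p=1$ and $p=2$, using Theorem \ref{tint} and reiteration. The proof of that theorem does not use this lemma.
\end{proof}

Thus $\Phi$ extends to an isomorphic embedding of $\cH_p^c$ into $\T_p$.

For a ball $B$ put $\widehat B:=B\times(0,r_B)$. A tent atom on $R$ is supported in $\widehat{B_R}$, and $\mu(B_R)\sim\mu(R)$. Conversely, $\widehat B$ is covered by boundedly many sets $\bigcup_{Q\preceq R}W_Q$ with $\mu(R)\sim\mu(B)$. So \eqref{jensen} gives, for $p\le1$ and regular $G$ supported in $\widehat B$,
\begin{equation}\label{box}
\|G\|_{\T_p}\ls\mu(B)^{\frac1p-\frac12}\|G\|_p .
\end{equation}
Put $U_0:=\widehat B$, $U_m:=\widehat{B_m}\setminus\widehat{B_{m-1}}$ for $m\ge1$, and $\gamma_m:=2^{-m\epsilon}(\mu(B)/\mu(B_m))^{1/2}$. If $p_0<p\le1$, then $n(1/p-1)<\epsilon$, and doubling gives
\begin{equation}\label{sum}
\sum_{m\ge0}\mu(B_m)^{1-\frac p2}\gamma_m^p\ls\mu(B)^{1-\frac p2}.
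\end{equation}

The next lemma concerns scalar functions and is a standard molecular estimate. It passes to columns by \eqref{left}.

\begin{lemma}\label{mol}
As operators between Hilbert spaces,
\[
\|\chi_{U_m}\Phi\sigma_B\|\ls\gamma_m,\qquad \|(1-\sigma_{B_m})\Psi\chi_{\widehat B}\|\ls\gamma_m .
\]
\end{lemma}

\begin{proof}
For $m\le2$, use the boundedness of $\Phi$ and $\Psi$. Let $m\ge3$.

Suppose that $a=\sigma_Ba$ and $\|a\|_2=1$. On $U_m$ we have $t+d(y,x_B)\sim2^mr_B$. Subtracting $\D_t(y,x_B)$ from the kernel and using $(\mathbf H_2)$, we get
\[
|\D_ta(y)|\ls2^{-m\epsilon_1}\Big(\frac t{2^mr_B}\Big)^{\epsilon_2}\frac{\mu(B)^{1/2}}{\mu(B_m)} .
\]
Squaring and integrating over $\widehat{B_m}$ proves the first bound.

Let $G\in\sH$ be a unit vector supported in $\widehat B$, and put $v:=\Psi G$. By density we may assume that $G$ vanishes for small $t$. Then $\int v\,d\mu=0$ by $(\mathbf H_3)$ and Fubini's theorem. By $(\mathbf H_1)$ and the Cauchy--Schwarz inequality,
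\begin{equation}\label{decay}
|v(x)|\ls2^{-l\epsilon_2}\mu(B)^{1/2}\mu(B_l)^{-1},\qquad x\in B_{l+1}\setminus B_l,\quad l\ge1 .
\end{equation}
Hence $\|v\chi_{\X\setminus B_m}\|_2\ls\gamma_m$ and $|\int_{B_m}v|=|\int_{\X\setminus B_m}v|\ls\gamma_m\mu(B_m)^{1/2}$. On $B_m$, the function $(1-\sigma_{B_m})v$ equals the mean of $v$ over $B_m$, and elsewhere it equals $v$. The second bound follows.
\end{proof}

\begin{lemma}\label{synth}
Let $p_0<p\le1$, and let $G$ be a regular column supported in $\widehat B$. For every ball $B'$ with $d(x_B,x_{B'})\le r_{B'}/2$,
\[
\|\sigma_{B'}\Psi G\|_\at\ls\mu(B)^{\frac1p-\frac12}\|G\|_p .
\]
Moreover, $(\sigma_{B_m}\Psi G)_m$ is a Cauchy sequence for $\|\cdot\|_\at$.
\end{lemma}

\begin{proof}
If $r_{B'}<2r_B$, then $B'\subset B_2$ and $\sigma_{B'}\Psi G$ is a multiple of one atom on $B_2$. Otherwise choose $M\ge0$ with $2^Mr_B\le r_{B'}/2<2^{M+1}r_B$. Then $B_M\subset B'\subset B_{M+3}$, and
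\[
\sigma_{B'}=\sigma_B+\sum_{0\le m<M}\sigma_{B_{m+1}}(1-\sigma_{B_m})+\sigma_{B'}(1-\sigma_{B_M}).
\]
Apply this to $\Psi G$. By Lemma \ref{mol}, the term containing $1-\sigma_{B_m}$ is a multiple of an atom on $B_{m+3}$, with coefficient $\ls\mu(B_m)^{1/p-1/2}\gamma_m\|G\|_p$. Both assertions now follow from \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{atomic}]
Let $f=\sigma_Bf\in\cD$ and $F:=\Phi f$. By Lemma \ref{mol} and \eqref{sum},
\begin{equation}\label{tail}
\sum_m\mu(B_m)^{1-\frac p2}\|\chi_{U_m}F\|_p^p\ls\mu(B)^{1-\frac p2}\|f\|_p^p .
\end{equation}
By \eqref{box} and Lemma \ref{cone}, atoms are uniformly bounded in $\cH_p^c$. Thus $\|f\|_{\cH_p^c}\ls\|f\|_\at$.

For the converse, let $\eta>0$. Write $F=F'+F''$, where $F'\in\T_{00}$ is the restriction of $F$ to a large finite set of cubes. By dominated convergence, we may assume that the left side of \eqref{tail} for $F''$ is less than $\eta$. Write $F'=\sum\lambda_iA_i$ by Proposition \ref{tent}. Take $B'=B_M$ so large that Lemma \ref{synth} applies to each of the finitely many $A_i$. It also applies to every $\chi_{U_m}F''$, since $B'$ and $B_m$ are concentric. We have
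\[
f=\sigma_{B'}\Psi F=\sum_i\lambda_i\,\sigma_{B'}\Psi A_i+\sum_{m\ge0}\sigma_{B'}\Psi(\chi_{U_m}F'').
\]
The last series converges for $\|\cdot\|_p$. Its remainders lie in $\cD$ and are supported in $B'$, so they are small multiples of single atoms. Therefore
\[
\|f\|_\at^p\ls\sum|\lambda_i|^p+\eta\ls\|F\|_{\T_p}^p+\eta .
\]
Letting $\eta\to0$ proves the equivalence of the quasi-norms.

If $A$ is a tent atom on $R$ and $B=B_R$, then $\sigma_{B_m}\Psi A\to\Psi A$ in $L_2$. By Lemma \ref{synth}, this sequence is Cauchy in $\cH_p^c$ and bounded by a constant. The two limits agree, as one sees in $\mathbb V$ after applying $\Phi$. By Proposition \ref{tent}, $\Psi$ therefore extends to a bounded map from $\T_p$ to the closure of $\cD$ in $\cH_p^c$.

Finally, let $f\in L_2(\M;L_2^\circ(\X)^c)$ have finite $\cH_p^c$ quasi-norm. Choose truncations $G_m\to\Phi f$ in both $\T_2$ and $\T_p$. Then $\Psi G_m\to f$ in $L_2$, and $(\Psi G_m)$ is Cauchy in $\cH_p^c$. So $f$ lies in the closure of $\cD$. The series representation follows by telescoping a rapidly convergent sequence from $\cD$.
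\end{proof}

\section{Duality between $H_p$ and Campanato spaces}\label{s5}

For $p<1$, scalar functionals are too few. Suppose that $\M$ has no minimal projections, and let $f=fe\in\cD$. Splitting $e$ into $N$ parts of equal trace writes $f$ as a sum of $N$ elements of quasi-norm $O(N^{-1/p})$. Hence $(\cH_p^c)^*=\{0\}$. The appropriate dual consists of module maps.

\begin{theorem}\label{dual}
Let $p_0<p\le1$ and $\alpha=1/p-1$.
\begin{enumerate}
\item[\rm(i)] For $g\in\Lambda^c_\alpha$, the formula $L_g(f):=\int g^*f\,d\mu$, $f\in\cD$, defines a bounded right $\M$-module map $\cH_p^c\to L_p(\M)$.
\item[\rm(ii)] Every bounded right module map $L:\cH_p^c\to L_p(\M)$ equals $L_g$ for a unique $g\in\Lambda_\alpha^c$, and $\|L\|\sim\|g\|_{\Lambda^c_\alpha}$.
\end{enumerate}
For $p=1$, the map $g\mapsto\tau\circ L_g$ identifies $\BMO^c$ with $(\cH_1^c)^*$.
\end{theorem}

\begin{proof}
For an atom $a$ on $B$, we have $\|L_g(a)\|_p\le\|\sigma_Bg\|_\infty\|a\|_p\le\|g\|_{\Lambda^c_\alpha}$. Since $\|\cdot\|_\at$ is defined by finite sums, Theorem \ref{atomic} gives (i).

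For (ii), fix $B$. For regular $x=\sigma_Bx$ we have $\|L(x)\|_p\le C_B\|x\|_p$, where $C_B\sim\mu(B)^{1/2+\alpha}\|L\|$. Let $\pi:=\chi_{(c,\infty)}(|L(x)|)$. This projection has finite trace, and
\[
c\,\tau(\pi)^{1/p}\le\|L(x)\pi\|_p=\|L(x\pi)\|_p\le C_B\|x\|_\infty\tau(\pi)^{1/p}.
\]
Hence $\|L(x)\|_\infty\le C_B\|x\|_\infty$. Apply this to the pieces $x\pi_j$, where $\pi_j:=\chi_{(2^{j-1},2^j]}(|x|)$, and use $L(x\pi_j)=L(x\pi_j)\pi_j$. Summing over $j$ gives $\|L(x)\|_1\le2C_B\|x\|_1$.

By the duality of column spaces, there is a column $g^B=\sigma_Bg^B$ with $\|g^B\|_\infty\le2C_B$ and $\tau L(x)=\tau((g^B)^*x)$. Replacing $x$ by $xm$, $m\in\M$, gives $L(x)=(g^B)^*x$. If $B\subset B'$, then $\sigma_Bg^{B'}=g^B$. So there is a function $g$, unique modulo constants, with $\sigma_Bg=g^B$ for all $B$. This proves (ii).

When $p=1$, the last paragraph applies directly to any bounded linear functional on $\cH_1^c$. This proves the final assertion.
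\end{proof}

\section{Interpolation}\label{s6}

We shall deduce Theorem \ref{B} from the following result.

\begin{theorem}\label{tint}
For $0<q<p<\infty$, we have $[\T_\infty,\T_q]_{q/p}=[\T_\infty,\T_q]_{q/p,\,p}=\T_p$.
\end{theorem}

The real identity is the analogue of the martingale results in \cite{R1,R2}, and we include a short proof. The main point is the complex identity for $q<1$.

For a column $y$ over $\N$, define
\[
(\E y)_Q:=\mu(Q)^{-1/2}\int_QP_Qy\,d\mu .
\]
Then $\E\iota$ is the identity, and $\iota\E$ is an orthogonal projection on $L_2$. By the Kadison--Schwarz inequality, $\sum_{Q\preceq R}|(\E y)_Q|^2\le\int_R|y|^2d\mu$. Together with (F2), this gives
\begin{equation}\label{stein}
\|\E y\|_{\T_\infty}\le\|y\|_\infty,\qquad \|\E y\|_{\T_r}\ls\|y\|_r\quad(1<r<\infty).
\end{equation}
Since $\langle\E y,F\rangle=\Tr(y^*\iota F)$, it follows that
\begin{equation}\label{norming}
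\|F\|_{\T_r}\sim\sup\{|\langle G,F\rangle|:G\in\T_{00},\ \|G\|_{\T_{r'}}\le1\},\qquad1<r<\infty .
\end{equation}
In a level decomposition, if $y$ is $j$-subordinate then so is $\iota\E y$, because $e_{j,k}$ is constant on cubes of generation $k$.

\begin{lemma}\label{summ}
Fix a level decomposition, $0<r<\infty$ and $\beta>0$, and put $s_j:=2^{\beta j}$. Let finitely many $j$-subordinate columns $y_j$ satisfy $\|y_j\|_\infty\le s_j$ and
\[
\sum s_j^r\omega_j\le\Omega,\qquad \sum s_j^{r-2}\|y_j\|_2^2\le\eta\,\Omega,
\]
where $0<\eta\le1$. Then $\|\sum\E y_j\|_{\T_r}^r\le C_{r,\beta}\,\eta^{r/(r+2)}\Omega$. The second hypothesis always holds with $\eta=1$.
\end{lemma}

\begin{proof}
The last assertion follows from $\|y_j\|_2^2\le s_j^2\omega_j$.

Let $r\le1$. The right support of $\iota\E y_j$ has trace at most $\omega_j$, so
\[
\|\E y_j\|_{\T_r}^r\le\|y_j\|_2^r\,\omega_j^{1-r/2}=(s_j^{r-2}\|y_j\|_2^2)^{r/2}(s_j^r\omega_j)^{1-r/2}.
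\]
Summing and using H\"older's inequality gives the bound $\eta^{r/2}\Omega$, which suffices.

Let $r>1$. Suppose that $\|x_j\|_\infty\le cs_j$ and that the right support of $x_j$ has trace at most $v_j$. Then the spectral projection of $|\sum x_i|$ above $C_\beta cs_j$ has trace at most $\sum_{i>j}v_i$. Hence $\|\sum x_i\|_r^r\ls c^r\sum s_j^rv_j$. Now split $y_j$ by the spectral projection of $|y_j|$ at height $cs_j$. The lower parts contribute $\ls c^r\Omega$. The upper parts are bounded by $s_j$ and have supports of trace at most $(cs_j)^{-2}\|y_j\|_2^2$, so they contribute $\ls c^{-2}\eta\Omega$. Take $c=\eta^{1/(r+2)}$ and apply \eqref{stein}.
\end{proof}

The next proof uses Wolff's bootstrapping argument \cite{Wolff}.

\begin{lemma}\label{upper}
For $F\in\T_\infty\cap\T_q$, we have $\|F\|_{\T_p}\ls\|F\|_{[q/p]}$.
\end{lemma}

\begin{proof}
Let $\Xi$ be admissible with $\|\Xi\|\le1$. By truncation and Fatou's lemma, we may assume that its coefficients lie in $\T_{00}$. The numbers
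\[
M(r):=\sup_{\Re z=q/r}\|\Xi(z)\|_{\T_r},\qquad q\le r\le\infty,
\]
are then finite. Let $q\le r<s<u\le\infty$ and $1/s=(1-\vartheta)/r+\vartheta/u$. We claim that
\begin{equation}\label{three}
M(s)\ls M(r)^{1-\vartheta}M(u)^\vartheta\qquad\text{if } u<\infty\text{ or }r>1 .
\end{equation}
For $u<\infty$, apply (F1) to $\iota\Xi$ on a substrip.

Let $u=\infty$ and $r>1$. Take $H\in\T_{00}$ with $\|H\|_{\T_{s'}}\le1$, with level pieces $H^j$ as in \eqref{dec}, and put
\[
g(w):=\sum_{j\ge i}2^{j(s'(w+(1-w)/r')-1)}H^j .
\]
By Lemma \ref{summ} and \eqref{mass}, $g$ is bounded by a constant in $\T_{r'}$ on $\Re w=0$ and in $\T_1$ on $\Re w=1$. Also, $g(\vartheta)\to H$ as $i\to-\infty$. For $\Re\zeta=0$, apply the three lines theorem to
\[
w\mapsto\langle g(\bar w),\Xi((1-w)q/r+\zeta)\rangle,
\]
using Proposition \ref{tent} on the line $\Re w=1$. Together with \eqref{norming}, this proves \eqref{three}.

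Now choose $\max\{p,1\}<r<s<\infty$. Since $M(q),M(\infty)\le1$, \eqref{three} gives $M(r)\ls M(s)^a$ and $M(s)\ls M(r)^b$ with $0<a,b<1$. Hence $M(r)\ls1$. One more use of \eqref{three} gives $M(p)\ls1$.
\end{proof}

Taking $\Xi(z)=c^{z-q/p}F$ with a suitable $c>0$, we obtain
\begin{equation}\label{mult}
\|F\|_{\T_p}\ls\|F\|_{[q/p]}\le\|F\|_{\T_\infty}^{1-q/p}\|F\|_{\T_q}^{q/p}.
\end{equation}

For the reverse inequality we must make the level pieces almost orthogonal without losing subordination. The tool is a triangular version of the analytic cut-off functions used in the interpolation of Hardy spaces on the disc; see for instance \cite{KX}.

\begin{lemma}\label{cut}
Let $f_1\le\dots\le f_K$ be projections in a semifinite algebra, and let $V\ge0$ be a bounded element of its $L_2$ space. There is a contraction $\phi$ in the algebra such that
\[
f_k\phi=f_k\phi f_k,\qquad \phi^*V\phi\le1,\qquad \phi V\phi^*\le1,\qquad \|1-\phi\|_2\le2\|V\|_2 .
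\]
\end{lemma}

\begin{proof}
Put $f_0=0$, $f_{K+1}=1$, $d_k:=f_k-f_{k-1}$ and
\[
T:=\sum_kd_kVd_k+2\sum_{l<k}d_kVd_l .
\]
Then $f_kT=f_kTf_k$, $T+T^*=2V$ and $\|T\|_2\le2\|V\|_2$. Since $1+T$ has real part at least $1$, it has a contractive inverse $\phi$. For large $c$ we have $\|1-(1+T)/c\|<1$. So $\phi$ is a norm limit of polynomials in $T$, and $f_k\phi=f_k\phi f_k$. Finally, $1-\phi=T\phi$ and
\[
\phi^*(1+V)\phi=\phi(1+V)\phi^*=\tfrac12(\phi+\phi^*)\le1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
Let $\eta>0$, and let $F\in\T_{00}$ with $\|F\|_{\T_p}=1$. There is an admissible function $\Xi$, with values of the same type as $F$, such that $\|\Xi\|\le C_{p,q,\eta}$ and $\|F-\Xi(q/p)\|_{\T_p}\le\eta$.
\end{lemma}

\begin{proof}
Take the level decomposition of $F$, and put $e_j:=e_{j,K}$. By \eqref{mass}, $\sum2^{jp}\omega_j\ls1$. Fix a large integer $N$, to be chosen below.

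\textbf{Step 1: modification of the pieces.} We define $j$-subordinate columns $h_j$ by downward induction on $j$, with $h_j=0$ for large $j$. Let $\ell_j\in\N\overline\otimes B(\sH_\cF)$ be the left support of $h_j$. It is equivalent to the right support, so $\Tr\ell_j\le\omega_j$. Given $h_l$ for all $l>j$, put
\[
V_j:=\sum_{m\ge N}2^{pm/4}e_{j+m},\qquad V_j':=\sum_{m\ge N}2^{pm/4}\ell_{j+m}.
\]
Both have $L_2$ norm at most $v_j:=\sum_{m\ge N}2^{pm/4}\omega_{j+m}^{1/2}$. By Minkowski's inequality,
\begin{equation}\label{small}
\Big(\sum_j2^{jp}v_j^2\Big)^{1/2}\ls\sum_{m\ge N}2^{-pm/4}\ls2^{-pN/4}.
\end{equation}
Let $\phi_j\in\cR_K$ be given by Lemma \ref{cut} for $V_j$ and the projections $e_{j,k}$. Let $\psi_j\in\N\overline\otimes B(\sH_\cF)$ be given by the same lemma for $V_j'$ and the projections $P_{\le k}:=P_1+\dots+P_k$. Set
\[
h_j:=\psi_j(\iota F^j)\phi_j .
\]
A column $y$ is $j$-subordinate if and only if $P_{\le k}y=P_{\le k}y\,e_{j,k}$ for all $k$. The relations $P_{\le k}\psi_j=P_{\le k}\psi_jP_{\le k}$ and $e_{j,k}\phi_j=e_{j,k}\phi_je_{j,k}$ therefore show that $h_j$ is $j$-subordinate. Moreover,
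\begin{equation}\label{hj}
\|h_j\|_\infty\le5\cdot2^j,\qquad \|\iota F^j-h_j\|_2\le20\cdot2^jv_j .
\end{equation}

\textbf{Step 2: the analytic function.} For $m\ge N$, Lemma \ref{cut} gives $\|\phi_je_{j+m}\|\le2^{-pm/8}$ and $\|\ell_{j+m}\psi_j\|\le2^{-pm/8}$. Since $h_{j+m}=\ell_{j+m}h_{j+m}e_{j+m}$,
\[
\|h_jh_{j+m}^*\|+\|h_{j+m}^*h_j\|\le50\cdot2^j2^{j+m}2^{-pm/8},\qquad m\ge N .
\]
By the Cotlar--Stein lemma, $\|\sum\zeta_j2^{-j}h_j\|_\infty\le C_{p,N}$ for every finite sum with $|\zeta_j|\le1$. Put
\[
\Xi(z):=\sum_{j\ge i}2^{j(pz/q-1)}\E h_j .
\]
By \eqref{stein}, $\|\Xi(z)\|_{\T_\infty}\le C_{p,N}$ on $\Re z=0$. By Lemma \ref{summ} with $r=q$ and $\beta=p/q$, we have $\|\Xi(z)\|_{\T_q}^q\ls\sum2^{jp}\omega_j\ls1$ on $\Re z=1$.

\textbf{Step 3: the error.} We have
\[
F-\Xi(q/p)=G^i+\sum_{j\ge i}\E(\iota F^j-h_j).
\]
By \eqref{small}, \eqref{hj} and Lemma \ref{summ} with $r=p$ and $\beta=1$, the $\T_p$ quasi-norm of the sum tends to $0$ as $N\to\infty$, uniformly in $F$ and $i$. Choose $N$ depending only on $p$ and $\eta$, and then take $i$ sufficiently negative.
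\end{proof}

\begin{proof}[Proof of Theorem \ref{tint}]
Put $\theta:=q/p$.

\textbf{The complex method.} Fix a type $(\cF,e)$. Let $\Gamma$ be the best constant in $\|F\|_{[\theta]}\le\Gamma\|F\|_{\T_p}$ for $F$ of this type. We first check that $\Gamma<\infty$. On this type, each $\T_r$ quasi-norm is equivalent to the column quasi-norm $\|\cdot\|_r$, with constants depending on $\cF$. When $\|F\|_p=1$, the function
\[
\sum_{j\ge i}2^{j(pz/q-1)}F\chi_{(2^{j-1},2^j]}(|F|)
\]
therefore has norm bounded in terms of $\cF$. Its value at $\theta$ tends to $F$ in $\T_\infty\cap\T_q$ as $i\to-\infty$. So $\Gamma<\infty$.

Let $c_q$ be the constant in the quasi-triangle inequality for $\|\cdot\|_{[\theta]}$. Lemma \ref{lower} with $\eta=1/(2c_q)$ gives $\Gamma\le C_{p,q}+\Gamma/2$. Hence $\Gamma\le2C_{p,q}$, independently of the type. With Lemma \ref{upper}, this shows that $\|F\|_{[\theta]}\sim\|F\|_{\T_p}$ on $\T_{00}$. By \eqref{mult} and truncation, $\T_{00}$ is dense in $\T_\infty\cap\T_q$ for $\|\cdot\|_{[\theta]}$. It is also dense in $\T_p$. Thus $[\T_\infty,\T_q]_\theta=\T_p$.

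\textbf{The real method.} Let $0\ne F\in\T_{00}$, and let $F^\star$ be the singular number function of $\iota F$. For $s>0$ put
\[
\lambda(s):=\Big(\frac1s\int_0^sF^\star(u)^q\,du\Big)^{1/q},
\]
and choose $i$ with $\lambda(s)\le2^{i-1}<2\lambda(s)$. The spectral projection of $|\iota F|$ above $2^{i-1}$ has trace at most $s$. By \eqref{dec}, \eqref{stein}, Lemma \ref{summ} and \eqref{mass},
\[
\|G^i\|_{\T_\infty}\ls\lambda(s),\qquad \|F-G^i\|_{\T_q}^q\ls\sum_{j\ge i}2^{jq}\omega_j\ls s\lambda(s)^q .
\]
So the $K$-functional satisfies $K(s^{-1/q},F;\T_\infty,\T_q)\ls\lambda(s)$. By Hardy's inequality,
\[
\|F\|_{\theta,p}^p\ls\int_0^\infty\lambda(s)^pds\ls\|F\|_{\T_p}^p .
\]
By density, $\T_p\subset[\T_\infty,\T_q]_{\theta,p}$.

This inclusion and \eqref{mult} show that $\T_r$ is of class $q/r$ for the couple $(\T_\infty,\T_q)$ whenever $q<r<\infty$. Choose $q<r_0<p<r_1<\infty$, and $\vartheta$ with $1/p=(1-\vartheta)/r_1+\vartheta/r_0$. The reiteration theorem \cite[Theorem 3.11.5]{BL} gives $[\T_\infty,\T_q]_{\theta,p}=[\T_{r_1},\T_{r_0}]_{\vartheta,p}$. The latter space is contained in $\T_p$, by (F1) applied through $\iota$.
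\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The operator $\cP:=\Phi\Psi$ is an orthogonal projection on $\T_2$. By Theorem \ref{atomic}, it extends boundedly to $\T_r$ for $p_0<r\le1$. The adjoint of its extension to $\T_1$ is a weak$^*$ continuous projection on $\T_\infty$, which agrees with $\cP$ on $\T_{00}$. An element of an intersection of these spaces is the limit of its truncations in each of them, in the weak$^*$ sense for $\T_\infty$. So the extensions are consistent. By Theorem \ref{tint}, $\cP$ is a bounded projection on $\T_r$ for all $p_0<r\le\infty$.

For $p_0<r<\infty$, Lemma \ref{cone} shows that $\Phi$ identifies $\cH_r^c$ with the closure of $\cP(\T_2\cap\T_r)$ in $\T_r$. This closure is $\cP\T_r$.

By Theorem \ref{dual} and Proposition \ref{tent}, the adjoint $\Psi^*$ of $\Psi:\T_1\to\cH_1^c$ is an isomorphism of $\BMO^c$ onto $\cP\T_\infty$. Let $g\in\BMO^c$, and let $G\in\T_{00}$ be supported in $\widehat B$. Then
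\[
\langle\Psi^*g,G\rangle=\lim_m\tau\int g^*\sigma_{B_m}\Psi G\,d\mu=\tau\int g^*\Psi G\,d\mu ,
\]
by \eqref{decay} and because the means of $g$ over $B_m$ are $O(m)$. Thus $\Psi^*g(y,t)=\D_tg(y)$.

All the spaces are therefore embedded in $\mathbb V$ by the same map $f\mapsto(\D_tf)_{t>0}$, and this is the compatibility used in Theorem \ref{B}. They are the ranges of one projection on the spaces $\T_r$. The result follows from Theorem \ref{tint}.
\end{proof}

\begin{remark}\label{same}
(1) The space $\cH_p^c$ does not depend on the Calder\'on family, provided $p>p_0$. Indeed, let $\Phi',\Psi'$ come from a second family. By Theorem \ref{atomic}, $\Phi'\Psi$ and its adjoint $\Phi\Psi'$ are bounded on $\T_r$ for $r\le1$ above both thresholds. Duality and Theorem \ref{tint} give the remaining exponents.

(2) In \cite{FHW}, $\cH_p^c$ is defined for $p\ge1$ by completing simple functions with values in the set $S_\M$ of elements of $\M$ whose support has finite trace. These functions are dense in our space. Indeed, the elements $v\otimes m$, with $v=\Psi h$, $h\in\sH_Q$ and $m\in S_\M$, span a dense subspace. The scalar function $v$ is bounded by $(\mathbf H_1)$. It is the limit in $\cH_1$ of the uniformly bounded functions $\sigma_{B_l}v$. Each of these is a uniform limit of simple functions with integral zero supported in $B_l$. Now apply \eqref{mult} with $q=1$.
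\end{remark}

\section{Applications}\label{s7}

\subsection{Non-commutative martingales}
As in \cite{BCPY,CRX}, let $\tau(1)=1$, and let $(\M_k)_{k\ge1}$ be a filtration of $\M$ with conditional expectations $\mathsf E_k$. The space $\mathsf h_p^c(\M)$ is the completion of the bounded finite martingales for $\|s_c(x)\|_p$, where
\[
s_c(x)^2:=|x_1|^2+\sum_{k\ge1}\mathsf E_k|dx_{k+1}|^2 .
\]
An element $a\in L_2(\M)$ is a \emph{$(p,2)_c$-atom} if there are $m\ge1$ and a projection $\pi\in\M_m$ such that $\mathsf E_ma=0$, $a=a\pi$ and $\|a\|_2\le\tau(\pi)^{1/2-1/p}$.

\begin{theorem}\label{mart}
Let $0<p\le1$. Every $x\in\mathsf h_p^c(\M)$ can be written as $x=x_1+\sum\lambda_ia_i$, with convergence in $\mathsf h_p^c(\M)$, where $x_1\in L_p(\M_1)$ and the $a_i$ are $(p,2)_c$-atoms. Moreover,
\[
\|x\|_{\mathsf h_p^c}^p\le\inf\Big(\|x_1\|_p^p+\sum|\lambda_i|^p\Big)\le C_p\|x\|_{\mathsf h_p^c}^p,
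\]
where the infimum is over all such decompositions. The atoms can be chosen with $\|s_c(a_i)\|_\infty\le\tau(\pi_i)^{-1/p}$.
\end{theorem}

\begin{proof}
For an atom, $s_c(a)$ is supported by $\pi$, so $\|s_c(a)\|_p\le1$ by H\"older's inequality. This gives the first inequality.

For the second, note that $x_1$ and $x-x_1$ both have quasi-norm at most that of $x$. By density and telescoping, it suffices to treat $x\in\M_{K+1}$ with $x_1=0$. Apply Corollary \ref{levels} to $b_k:=\mathsf E_k|dx_{k+1}|^2\in\M_k$, so that $S=s_c(x)$. Put
\[
\pi_{j,m}:=e_{j,m}-e_{j,m-1}\in\M_m,\qquad a_{j,m}:=\sum_{k=m}^Kdx_{k+1}\,w_{j,k}\,\pi_{j,m}.
\]
Since $w_{j,k}=w_{j,k}\sum_{m\le k}\pi_{j,m}$, we have
\[
x=\sum_kdx_{k+1}u_{i,k}+\sum_{j\ge i}\sum_ma_{j,m}.
\]
The first term has conditioned square function at most $2^{i+1}$. So it is $2^{i+1}$ times an atom with $m=1$ and $\pi=1$. Next, $\mathsf E_ma_{j,m}=0$, $a_{j,m}=a_{j,m}\pi_{j,m}$, and
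\[
s_c(a_{j,m})^2=\pi_{j,m}\Big(\sum_{k\ge m}w_{j,k}^*b_kw_{j,k}\Big)\pi_{j,m}\le25\cdot4^j\pi_{j,m}.
\]
Thus $a_{j,m}$ is $5\cdot2^j\tau(\pi_{j,m})^{1/p}$ times an atom of the required kind. The $p$-th powers of these coefficients sum to $5^p\sum_{j\ge i}2^{jp}\omega_j$. By \eqref{mass}, this is at most $C_p\|s_c(x)\|_p^p$. Take $i$ sufficiently negative.
\end{proof}

\subsection{Euclidean spaces}
Let $\M$ again be semifinite, and let $\mathrm P_t$ be the Poisson kernel of $\mathbb R^n$. Define $\cH_p^c(\mathbb R^n,\M)$, for all $p>0$, as in Section \ref{s2} but with
\[
\Phi f(y,t):=t\nabla_{y,t}(\mathrm P_t*f)(y).
\]
The resulting area function is that of Mei \cite{Mei}, up to a constant. Given an integer $N\ge0$, let $\sigma_B$ now be the projection onto the functions supported in $B$ whose moments of order at most $N$ vanish. Define atoms, $\cD$ and $\|\cdot\|_\at$ with this $\sigma_B$.

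\begin{theorem}\label{eucl}
Let $0<p\le1$ and $N\ge\lfloor n(1/p-1)\rfloor$. Then $\cD$ is dense in $\cH_p^c(\mathbb R^n,\M)$, and $\|f\|_{\cH_p^c}\sim\|f\|_\at$ on $\cD$.
\end{theorem}

\begin{proof}
Replace $\sH$ by $\sH\otimes\mathbb C^{n+1}$. Let $\varphi\ne0$ be a smooth real radial function supported in $B(0,1/2)$, and put $\psi:=c\,\Delta^{N+1}(\varphi*\varphi)$. The Fourier transform of $\psi$ has constant sign. So $c$ can be chosen to make $\int_0^\infty\psi_t*t\partial_t\mathrm P_t\,dt/t$ the identity on $L_2$, where $\psi_t:=t^{-n}\psi(\cdot/t)$. Define
\[
\Psi F:=\int_0^\infty\psi_t*F_0(\cdot,t)\,\frac{dt}t,
\]
where $F_0$ is the component of $F$ corresponding to $\partial_t$. By Plancherel's theorem, $\Phi$ and $\Psi$ are bounded and $\Psi\Phi$ is the identity.

The proof of Theorem \ref{atomic} uses only these facts, Lemma \ref{mol} and the inequality $n(1/p-1)<\epsilon$. So it suffices to prove Lemma \ref{mol} with $\epsilon=N+1$. For $m\ge1$ we have $(1-\sigma_{B_m})\Psi\chi_{\widehat B}=0$, by the support and the moments of $\psi$. For the other bound, subtract from the kernel its Taylor polynomial of degree $N$ at $x_B$, and use
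\[
|\partial_x^\beta(t\nabla\mathrm P_t)(x)|\ls t(t+|x|)^{-n-1-|\beta|},\qquad|\beta|=N+1 .
\]
If $a=\sigma_Ba$, $\|a\|_2=1$ and $m\ge3$, this gives
\[
|\Phi a|\ls2^{-m(N+1)}\frac t{2^mr_B}\,\frac{|B|^{1/2}}{|B_m|}\qquad\text{on }U_m .
\]
Squaring and integrating finishes the proof.
\end{proof}

\end{document}
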